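# Learning the continuous Koopman spectrum from a single trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data-driven approximations of Koopman operators usually converge in the sense of weak convergence of spectral measures, which does not distinguish continuous from discrete spectrum. We determine what one trajectory of an ergodic system reveals about the spectral type. A parameter-free estimator recovers the eigenvalues and Koopman modes in the single limit of large data, and it approximates the continuous part of the spectral measure in total variation. Its asymptotic error is at most $2\eta^2$, where $\eta^2$ is the energy of the observable in the zero-entropy factor that is not carried by eigenfunctions. This energy vanishes for quasiperiodic systems and for the Lorenz 63 attractor, and no mixing rate is needed. No estimator can guarantee an error below $\eta^2$. For general ergodic systems we find the exact number of successive limits required: two for the spectral density, three for the absolutely continuous and singular continuous parts, and four for deciding mixing or absolute continuity. Each number is one more than independent trajectories require, while for the point spectrum the two kinds of data need the same number.

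*Keywords*: Koopman operators, continuous spectrum, measure-preserving systems, spectral approximation, Pinsker factor, solvability complexity index

## 1. Introduction

A measure-preserving system acts on its square-integrable observables through a unitary operator, the Koopman operator. The spectral type of this operator describes the long-time behavior of the system. Eigenvalues signal quasiperiodic motion, absolutely continuous spectrum forces correlations to decay, and singular continuous spectrum covers regimes in between. In applications the spectrum must be inferred from time series, and often only one series is available.

Giannakis and Valva [1] single out the continuous spectrum as a major challenge for this program. They approximate the generator of an ergodic flow by skew-adjoint operators with compact resolvent. A data-driven version of their scheme converges after a chain of successive limits, and yields weak convergence of spectral measures. The approximating measures are atomic, however, and in their Lorenz 63 experiment the computed correlations decay and then revive.

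Two questions remain. Can the continuous part of the spectrum itself be recovered? Can this be done by letting only the length of the record grow? In this paper we answer both.

### 1.1. Review of data-driven methodologies

Methods that handle continuous spectrum include kernel compactification [1, 2], Christoffel–Darboux analysis of moments [3], and residual and rigged dynamic mode decomposition [4, 5, 6]. Their convergence theory takes the data limit before refining the resolution, or couples the two through control of the sampling error. Ergodicity alone gives no such control.

In time series analysis, smoothed periodograms are consistent under summability conditions on moments [7], and periodogram peaks estimate frequencies [8]. Peligrad and Wu [9] studied Fourier transforms of regular stationary sequences by martingale approximation, without assuming rates. Our estimator and its analysis build on these three ideas. For finite-valued Bernoulli processes, a consistent density estimator can also be deduced from the $\bar d$-consistent scheme of Ornstein and Weiss [10].

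### 1.2. Impossibility results

The solvability complexity index [11] counts the successive limits that a problem requires. Colbrook [12] showed that, for a matrix with known column decay, spectral measures and densities take one limit and the Lebesgue decomposition takes two. Colbrook and Coote [13] treat spectral types of Schrödinger operators. Colbrook, Mezić and Stepanenko [14] classify the computation of Koopman spectra and eigenvalues from snapshots. Related Borel complexity results in ergodic theory are surveyed in [15].

For a single ergodic trajectory, entropy is essentially the only isomorphism invariant that can be learned in one limit [16], and marginal densities cannot be learned in one limit [17]. Ryabko [18] showed that testability depends on the ergodic decompositions of limits of ergodic laws. We borrow from this literature the idea of misleading an estimator by switching slowly between ergodic components. These results do not determine the number of limits needed for spectral types.

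### 1.3. Contributions of this work

1. *Total variation convergence in one limit.* Theorem 3.1 applies to every ergodic system and every square-integrable observable with values in a Hilbert space, including kernel feature maps. It bounds the error in the continuous spectrum by $2\eta^2$ and the energy of spurious eigenvalues by $\eta^2$.

2. *Optimality.* Theorem 4.2 shows that no estimator can guarantee an error below $\eta^2$. Consistent estimation is impossible even for mixing binary signals whose spectral density is a trigonometric polynomial.

3. *Exact numbers of limits.* Theorem 5.1 classifies the parts of the Lebesgue decomposition and the standard spectral properties of ergodic systems. The lower bounds persist for smooth maps with physical measures.

4. *The cost of a single trajectory.* Compared with independent trajectories, one trajectory costs exactly one more limit for each listed problem about the fine structure of the continuous spectrum. It costs nothing more for the point spectrum.

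To our knowledge, the error bound, its optimality, and the single-trajectory counts for the continuous spectrum are new. The counts for independent trajectories and for the point spectrum are close to [12, 14, 15, 16], and we prove them for comparison.

### 1.4. Plan of the paper

Section 2 states the problem. Section 3 constructs the estimator and proves convergence. Section 4 builds the systems behind the lower bounds, and Section 5 proves the classification. Section 6 gives examples and Section 7 concludes.

## 2. Problem statement

### 2.1. Dynamical system and data

Let $T$ be an invertible ergodic transformation of a standard probability space $(X,\mu)$, with Koopman operator $Ug=g\circ T$. For a flow, $T$ is the time-$\Delta t$ map, assumed ergodic as in [1]. A noninvertible map is replaced by its natural extension.

An observable is a function $F\in L^2(\mu;\mathcal H)$, where $\mathcal H$ is a separable complex Hilbert space. The data are the signal $y_n=F(T^nx)$, with $x$ drawn from $\mu$. We write $\|y\|_N^2=N^{-1}\sum_{n=0}^{N-1}\|y_n\|^2$.

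### 2.2. Spectral decomposition

Let $m$ be normalized Lebesgue measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $u,v\in\mathcal H$, let $u\otimes v$ be the operator $w\mapsto\langle v,w\rangle u$. Operators are measured in trace norm, so $\|u\otimes v\|=\|u\|\|v\|$. The spectral measure $\Sigma_F$ is the positive operator-valued measure satisfying
$$\int e^{in\theta}\,d\Sigma_F(\theta)=\int (F\circ T^n)\otimes F\,d\mu .$$
If $E$ is the projection-valued measure of $U$, acting coordinatewise, then $\Sigma_F(I)=\int E(I)F\otimes E(I)F\,d\mu$. Summing over a partition of $\mathbb T$ and applying the Cauchy–Schwarz inequality gives
$$\|\Sigma_F-\Sigma_G\|_{TV}\le\|F-G\|\,(\|F\|+\|G\|).\tag{2.1}$$
This inequality does not use ergodicity.

The Pinsker $\sigma$-algebra $\Pi$ is the largest factor with zero entropy. Its $L^2$ space contains the closed span $H_p$ of the eigenfunctions. We therefore have an invariant orthogonal splitting
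$$L^2(\mu)=H_p\oplus H_r\oplus H_e,\qquad H_r=L^2(\Pi)\ominus H_p,\qquad H_e=L^2(\Pi)^\perp .$$
Split $F=F_p+F_r+F_e$ accordingly, and define
$$\eta=\|F_r\|.$$
Write $F_p=\sum_j\psi_jb_j$, where $U\psi_j=e^{i\theta_j}\psi_j$, $|\psi_j|=1$, the $\theta_j$ are distinct, and the Koopman modes $b_j\in\mathcal H$ are nonzero. Then
$$\Sigma_F=\sum_j(b_j\otimes b_j)\,\delta_{\theta_j}+\Sigma_c,\qquad \Sigma_c=\Sigma_{F_r}+\Sigma_{F_e},$$
and $\Sigma_c$ has no atoms.

For scalar $F$ we write $\sigma$ for $\Sigma_F$. Its Lebesgue decomposition is $\sigma=\sigma_{pp}+\sigma_{sc}+\sigma_{ac}$, with $\sigma_{ac}=\rho\,m$ and $\sigma_c=\sigma_{sc}+\sigma_{ac}$.

The spectral type of a system refers to the orthogonal complement of the constants. A system is *rigid* if $U^n\to I$ strongly along some sequence $n\to\infty$. Rigidity implies singular spectrum, and absolutely continuous spectrum implies mixing.

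### 2.3. Algorithms with successive limits

In Sections 4 and 5, signals take values in $[-1,1]$. A *problem* $\Xi$ assigns to each ergodic signal law a point of a separable metric space. Properties such as mixing are problems with values in $\{0,1\}\subset[0,1]$. They refer to the shift on the signal, which is the factor of $T$ generated by $F$.

We use the bounded Lipschitz norm for measures. For densities we use the metric of convergence in measure, $d_0(\rho,\rho')=\int\min(|\rho-\rho'|,1)\,dm$.

**Definition 2.1.** A problem $\Xi$ is *solvable in $k$ limits* if there are Borel functions $\Gamma_{n_1,\dots,n_k}$, each depending on finitely many observations, such that
$$\lim_{n_1\to\infty}\cdots\lim_{n_k\to\infty}\Gamma_{n_1,\dots,n_k}=\Xi$$
for every ergodic law, with each limit existing in probability. Independent randomization is allowed. The observations come either from *one trajectory*, or from an *ensemble* of independent trajectories, each started from $\mu$.

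All our algorithms converge almost surely, so the results also hold for that stronger notion.

## 3. Approximation in a single limit

### 3.1. Construction of the estimator

Let $K_k$ be the Fejér kernel, with Fourier coefficients $(1-|\ell|/k)_+$.

**Algorithm 1.** Given $y_0,\dots,y_{N-1}$:

1. Compute $J_N(\theta)=N^{-1}\sum_{n<N}e^{-in\theta}y_n$ and $S_N=\sqrt N J_N$.
2. Start with the grid $(2\pi/N^2)\mathbb Z\subset\mathbb T$. Select a remaining point where $\|J_N\|$ is largest, and delete all points at distance less than $N^{-1/2}$ from it. Repeat until no point remains. Let $\Theta_N$ be the set of selected points.
3. Let $\chi_N$ be the indicator of $\{\|S_N\|^2\le\sqrt N\}$. With $k=\lceil\sqrt N\rceil$, set $\hat\rho_N=K_k*(\chi_N\,S_N\otimes S_N)$.

Return the frequencies $\theta\in\Theta_N$, their modes $J_N(\theta)$, and the density $\hat\rho_N$.

The analysis uses three classical results.

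- **(R1)** *Rokhlin–Sinai theorem* [19]. There is an increasing filtration $\mathcal F_n=T^{-n}\mathcal F_0$, $n\in\mathbb Z$, that generates the full $\sigma$-algebra and has intersection $\Pi$.
- **(R2)** *Uniform Wiener–Wintner theorem* [20]. If $g\perp H_p$, then $\sup_\theta|N^{-1}\sum_{n<N}e^{-in\theta}g(T^nx)|\to0$ almost surely.
- **(R3)** *Large sieve* [21]. If the points of $\Theta\subset\mathbb T$ are at least $\delta$ apart, then $\sum_{\theta\in\Theta}|\sum_{n<N}u_ne^{-in\theta}|^2\le(N+2\pi/\delta)\sum_{n<N}|u_n|^2$.

Statement (R2) extends to $\mathcal H$-valued functions by finite-dimensional approximation and the ergodic theorem. Statement (R3) extends by summing over coordinates.

### 3.2. Spectral convergence

**Theorem 3.1.** *For $\mu$-almost every $x$, the following hold for the signal $y_n=F(T^nx)$, and for every perturbation $y'$ of it with $\|y'-y\|_N\to0$.*

*(i) For each $j$ there are $\theta_{j,N}\in\Theta_N$ with $N(\theta_{j,N}-\theta_j)\to0$ and $J_N(\theta_{j,N})\to\psi_j(x)b_j$.*

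*(ii) Put $\Theta_N^M=\Theta_N\setminus\{\theta_{j,N}:j\le M\}$ and $\gamma_M^2=\sum_{j>M}\|b_j\|^2$. Then*
$$\limsup_{N\to\infty}\sum_{\theta\in\Theta^M_N}\|J_N(\theta)\|^2\le\eta^2+\gamma_M^2 .$$

*(iii) $\displaystyle\limsup_{N\to\infty}\|\hat\rho_N\,m-\Sigma_c\|_{TV}\le2\eta^2$.*

When $\eta=0$, every eigenvalue present in $F$ is found and the total energy of spurious eigenvalues vanishes. Moreover, $\int h\hat\rho_N\,dm\to\int h\,d\Sigma_c$ uniformly over all Borel functions with $|h|\le1$. In particular, the correlations of the continuous part converge uniformly in time.

Put $D_N(t)=N^{-1}\sum_{n<N}e^{int}$, so that $|D_N(t)|\le\min(1,\pi/(N|t|))$ for $|t|\le\pi$. The next lemma is proved in Section 3.3.

**Lemma 3.2.** *In the setting of Theorem 3.1, statement (i) holds. Moreover, for all $j$ and $M$,*
$$\sup_{|\theta-\theta_j|\le2N^{-1/2}}\|J_N(\theta)-\psi_j(x)b_jD_N(\theta_j-\theta)\|\to0,\tag{3.1}$$
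$$\limsup_{N\to\infty}\max_{\theta\in\Theta_N^M}\|J_N(\theta)\|\le\gamma_M.\tag{3.2}$$

*Proof of Theorem 3.1.* Fix $\varepsilon\in(0,1)$ from a sequence tending to zero, so that only countably many null sets are discarded. Write $J^u,S^u$ for the transforms of a signal $u$, and suppress the index $N$. Parseval's identity gives $\|S^u\|_{L^2(m)}=\|u\|_N$. Constants in $O(\varepsilon)$ depend only on $\|F\|$.

*Step 1: approximation.* Choose a bounded function $u$ with finite-dimensional range close to $F_e$, and set
$$A=\mathbb E[u\mid\mathcal F_d]-\mathbb E[u\mid\mathcal F_{-d}].$$
By (R1) and martingale convergence, we can arrange $\|A-F_e\|\le\varepsilon$. Choose a bounded $\Pi$-measurable $B$ with finite-dimensional range and $\|B-F_r\|\le\varepsilon$. Choose a finite partial sum $C$ of $\sum_j\psi_jb_j$ with $\|C-F_p\|\le\varepsilon$.

Write $A_n=A\circ T^n$, and likewise for $B$ and $C$. The data then have the form $A_n+B_n+C_n+R_n$, where $\limsup\|R\|_N\le3\varepsilon$. The remainder $R$ absorbs any perturbation.

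The variable $A_n$ is $\mathcal F_{n+d}$-measurable and has conditional expectation zero given $\mathcal F_{n-d}$. Its correlations therefore vanish at lags of at least $2d$, so $\Sigma_A=\rho_Am$ for a trigonometric polynomial $\rho_A$. By (2.1), $\Sigma_{F_e}=\rho_em$ for an integrable $\rho_e$, and $\|\rho_A-\rho_e\|_{L^1}=O(\varepsilon)$.

*Step 2: martingale estimates.* Let $w_n$ be uniformly bounded $\mathcal F_{n-d}$-measurable scalars. Splitting $n$ into residue classes modulo $2d$ writes $\sum w_nA_n$ as a sum of $2d$ martingales with bounded increments. By Azuma's inequality, such a sum with at most $N$ terms exceeds $N^{3/5}$ in norm with probability $O(\exp(-cN^{1/5}))$.

We apply this with three choices of $w_n$:

- $e^{-in\theta}$, for $\theta$ in the grid;
- a conjugated coordinate of $B_{n-\ell}$, for $|\ell|\le k$;
- a conjugated coordinate of $A_{n-\ell}$, for $2d\le\ell\le k$.

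There are polynomially many events for each $N$, so almost surely none occurs for large $N$. Since $J^A$ has derivative $O(N)$, the first choice gives
$$\sup_\theta\|J^A(\theta)\|=O(N^{-2/5}).\tag{3.3}$$

For the other two choices, note that
$$\int e^{i\ell\theta}S^u\otimes S^v\,dm=\frac1N\sum_{0\le n,\,n-\ell<N}u_n\otimes v_{n-\ell}.$$
For $(u,v)=(A,B)$ these coefficients are $O(N^{-2/5})$ when $|\ell|\le k$. The same holds for $(A,A)$ when $2d\le|\ell|\le k$, and for $|\ell|<2d$ they converge to the coefficients of $\rho_A$ by the ergodic theorem. As $kN^{-4/5}\to0$, Parseval's identity yields
$$K_k*(S^A\otimes S^B)\to0,\qquad K_k*(S^A\otimes S^A)\to\rho_A\tag{3.4}$$
in $L^2$, and hence in $L^1$.

*Step 3: spurious eigenvalues.* The set $\Theta_N$ has $O(\sqrt N)$ points, so (3.3) gives $\sum_{\Theta_N}\|J^A\|^2\to0$. Apply (R3) to the data minus $A$. Then
$$\limsup\Big(\sum_{\Theta_N}\|J\|^2\Big)^{1/2}\le\|F-A\|\le(\|F_p\|^2+\eta^2)^{1/2}+\varepsilon .$$
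Let $\varepsilon\to0$ and subtract the $M$ terms described by (i). This proves (ii).

*Step 4: the density.* Markov's inequality gives $m(\chi=0)=O(N^{-1/2})$. Since $\sup\|S^A\|^2=O(N^{1/5})$, it follows that $(1-\chi)S^A\to0$ in $L^2$.

Next, fix $j$ and $\delta>0$. For large $N$, (3.1) gives $\|S\|^2\ge N\delta^2\|b_j\|^2/4>\sqrt N$ wherever $|D_N(\theta_j-\theta)|\ge\delta$. Thus $\chi$ vanishes there, and
$$\int\chi\,N|D_N(\theta_j-\theta)|^2\,dm\le\frac1\pi\int_0^\infty N\min\Big(\delta^2,\frac{\pi^2}{N^2t^2}\Big)dt=2\delta .$$
Hence $\chi S^C\to0$ in $L^2$.

It follows that $\chi S$ differs from $S^A+\chi S^B$ by at most $3\varepsilon+o(1)$ in $L^2$. Using $(1-\chi)S^A\to0$ once more, we obtain
$$\chi\,S\otimes S=S^A\otimes S^A+S^A\otimes S^B+S^B\otimes S^A+\chi\,S^B\otimes S^B,$$
up to an error of $L^1$ norm $O(\varepsilon)+o(1)$. The last term has norm at most $\|B\|_N^2$, which tends to $\|B\|^2\le(\eta+\varepsilon)^2$.

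Convolution with $K_k$ contracts $L^1$. By (3.4), after letting $\varepsilon\to0$,
$$\limsup\|\hat\rho_N-\rho_e\|_{L^1}\le\eta^2.$$
Finally, $\Sigma_c-\rho_em=\Sigma_{F_r}$ has total variation $\eta^2$. This proves (iii). ∎

### 3.3. Proof of Lemma 3.2

Apply (R2) to $F_r+F_e$, and bound the transform of the tail of $F_p$ by its norm $\|\cdot\|_N$. For every $M$ this gives
$$\limsup_N\sup_\theta\Big\|J_N(\theta)-\sum_{j\le M}\psi_j(x)b_jD_N(\theta_j-\theta)\Big\|\le\gamma_M.\tag{3.5}$$
Near $\theta_j$, the terms with other indices tend to zero uniformly. Letting $M\to\infty$ proves (3.1).

Let $I_j\subset I_j'$ be the arcs about $\theta_j$ with radii $N^{-1/2}/3$ and $2N^{-1/2}$. By (3.1), the maximum of $\|J_N\|$ over grid points of $I_j$ tends to $\|b_j\|>0$, while its supremum over $I_j'\setminus I_j$ tends to zero.

Selecting a point outside $I_j'$ deletes nothing from $I_j$. So some point of $I'_j$ is selected, and when this first happens $I_j$ is still intact. For large $N$ that point, $\theta_{j,N}$, must therefore lie in $I_j$ and maximize $\|J_N\|$ on the grid there. Its selection deletes the rest of $I_j$.

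By (3.1), $|D_N(\theta_j-\theta_{j,N})|\to1$. This forces $N(\theta_j-\theta_{j,N})\to0$, and (i) follows. Finally, $\Theta_N^M$ avoids the arcs $I_j$ with $j\le M$ for large $N$, so (3.5) gives (3.2). ∎

## 4. Systems with frozen parameters

We now construct binary signals that repeat themselves at many scales. Each repetition is governed by a random parameter, which is either fixed forever or redrawn at very long intervals. A record much shorter than those intervals can hardly tell the two cases apart. Yet a fixed parameter leaves an approximate period, while a redrawn parameter averages it away.

### 4.1. Two operations on stationary laws

We work with the alphabets $\{\pm1\}^w$, $w\ge1$. Call a law on sequences *symmetric* if it is stationary and invariant under a global change of sign. Let $\mathrm{sq}$ be the $1$-periodic function equal to $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. For a symmetric law $\nu$ we define two new laws. All random choices below are independent.

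- *Repetition* $\mathsf R_{p,\phi}\nu$. Draw $x\sim\nu$, draw $u$ uniformly from $\{0,\dots,p-1\}$, and draw $v$ uniformly from $\mathbb R/\mathbb Z$. Write $n+u=jp+r$ with $0\le r<p$, and output $x'_n=\mathrm{sq}(v+j\phi)\,x_r$.
- *Cutting* $\mathsf C_L\nu$. Draw $x^{(j)}\sim\nu$ for $j\in\mathbb Z$, and draw $u$ uniformly from $\{0,\dots,L-1\}$. Write $n+u=jL+r$ with $0\le r<L$, and output $x'_n=x^{(j)}_r$.

Both laws are symmetric and have the same one-site marginal as $\nu$. A window inside one block has its original distribution. Hence the probability of an event depending on $\ell$ consecutive sites changes by at most $\ell/p$ or $\ell/L$, respectively.

Let $h$ be an even or odd real function on the alphabet, and put $c[\nu](n)=\int h(x_0)h(x_n)\,d\nu$. Counting the offsets $u$ gives
$$c[\mathsf R_{p,\phi}\nu](n)=\sum_{j\in\mathbb Z}\beta_j\Big(1-\frac{|n-jp|}{p}\Big)_+c[\nu](n-jp).\tag{4.1}$$
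Here $\beta_j=1$ for even $h$, and $\beta_j=1-4\operatorname{dist}(j\phi,\mathbb Z)$ for odd $h$. The triangular weights sum to one. If $h$ has mean zero under $\nu$, then
$$c[\mathsf C_L\nu](n)=(1-|n|/L)_+\,c[\nu](n).\tag{4.2}$$

### 4.2. Construction of the systems

Define scales by
$$L_0=1,\qquad P_t=2^{2t+7}t^6L_{t-1}^2,\qquad L_t=t^2P_t\qquad(t\ge1).$$
Let the parameters $\kappa_t=(p_t,\phi_t)$ be independent and uniform on $\{P_t,\dots,2P_t-1\}\times\mathbb R/\mathbb Z$.

A *schedule* $\tau$ assigns to each $t$ a release stage $\tau(t)\in\{t,t+1,\dots,\infty\}$. Schedules form a compact metrizable space in the product topology. The *frozen set* is $\mathrm{Fr}(\tau)=\{t:\tau(t)=\infty\}$.

Let $\nu_0$ be the law of independent fair signs, and set
$$\nu_t=\mathsf C_{L_t}\Big(\mathbb E_{\{i:\,\tau(i)=t\}}\,\mathsf R_{\kappa_t}\nu_{t-1}\Big).\tag{4.3}$$
The expectation is over the parameters $\kappa_i$ released at stage $t$, so these are redrawn in each block of length $L_t$. The law $\nu_t$ is a function of those $\kappa_i$ with $i\le t<\tau(i)$.

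Fix the values of the frozen parameters, and let a bar denote the average over all the others. On events depending on $\ell$ consecutive sites, $\bar\nu_t$ and $\bar\nu_{t-1}$ differ by at most $2\ell/P_t$. Thus $\bar\nu_t$ converges to a symmetric law $\mu_{\tau,\kappa}$. For such events $I$,
$$|\mu_{\tau,\kappa}(I)-\bar\nu_t(I)|\le\sum_{t'>t}\frac{2\ell}{P_{t'}}\le\frac{\ell}{L_t^2}.\tag{4.4}$$

Let $\mu_\tau$ be the average of $\mu_{\tau,\kappa}$ over the frozen parameters. The average of $\nu_t$ over all parameters depends only on the numbers $\min(\tau(i),t+1)$ for $i\le t$. By (4.4), *the map $\tau\mapsto\mu_\tau$ is weakly continuous*.

**Proposition 4.1.** *For every $\tau$ and $\kappa$, the law $\mu_{\tau,\kappa}$ is weakly mixing. Moreover:*

*(i) If $\mathrm{Fr}(\tau)$ is finite, the system has absolutely continuous spectrum. The spectral density $\rho$ of $x_0$ is a trigonometric polynomial, and $\rho=1$ if $\mathrm{Fr}(\tau)$ is empty.*

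*(ii) For each $t\in\mathrm{Fr}(\tau)$ there is $n_t\ge P_t$ with $\mu_{\tau,\kappa}(x_0\ne x_{n_t})\le6/t$. If $\mathrm{Fr}(\tau)$ is infinite, the system is therefore rigid and has purely singular continuous spectrum.*

The proof is in Section 4.4.

### 4.3. Optimality of the error bound

**Theorem 4.2.** *Let $\mathcal C$ be the class of mixing $\pm1$-valued signals whose spectral measure has a trigonometric polynomial as density. Every sequence of estimators $\tilde\rho_N$ based on one trajectory satisfies*
$$\sup_{\mathcal C}\limsup_{N\to\infty}\mathbb E\|\tilde\rho_N-\rho\|_{L^1}\ge1,\qquad\sup_{\mathcal C}\limsup_{N\to\infty}\mathbb E\,d_0(\tilde\rho_N,\rho)\ge\tfrac12 .$$
*Consequently, for $0\le\eta\le1$,*
$$\eta^2\le\inf_{(\tilde\rho_N)}\ \sup_{|F|\le1,\ \|F_r\|\le\eta}\ \limsup_{N\to\infty}\mathbb E\|\tilde\rho_Nm-\sigma_c\|_{TV}\le2\eta^2,$$
*where the supremum is over all ergodic systems and real observables with the stated bounds.*

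*Proof.* Let $d$ be the $L^1$ distance or $d_0$, and put $\Delta=2$ or $\Delta=1$, respectively.

Suppose $\mathrm{Fr}(\tau)=\{t\}$. Proposition 4.1(ii) gives $\int(1-\cos n_t\theta)\rho\,dm\le12/t$. So the probability measure $\rho m$ gives mass at most $12/\sqrt t$ to the set $\{1-\cos n_t\theta\ge t^{-1/2}\}$, whose Lebesgue measure tends to one. Hence $d(\rho,1)\to\Delta$ as $t\to\infty$, uniformly in $\kappa$ and in such $\tau$.

Assume that $\limsup\mathbb E\,d(\tilde\rho_N,\rho)<c$ for every signal in $\mathcal C$. The functions
$$f_N(\tau)=\mathbb E_{\mu_\tau}\min\big(d(\tilde\rho_N,1),2\big)$$
are continuous, because $\tilde\rho_N$ depends on finitely many signs. If $\mathrm{Fr}(\tau)=\emptyset$, then $\mu_\tau\in\mathcal C$ and $\rho=1$, so $f_N(\tau)\le c$ for large $N$.

The schedules with empty frozen set form a dense $G_\delta$. By Baire's theorem, one of the closed sets $\{\tau:f_N(\tau)\le c\text{ for all }N\ge N_0\}$ has interior. For every large $t$, this interior contains a schedule with $\mathrm{Fr}(\tau)=\{t\}$. All components $\mu_{\tau,\kappa}$ of its law belong to $\mathcal C$. The triangle inequality and Fatou's lemma then give
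$$c\ge\liminf_Nf_N(\tau)\ge\Delta-c-o(1)\qquad(t\to\infty).$$
Thus $c\ge\Delta/2$.

Multiplying the signals in $\mathcal C$ by $\eta$ gives the lower bound $\eta^2$. The upper bound follows from Theorem 3.1(iii), since the error of Algorithm 1 is at most $2$ when $|F|\le1$. ∎

### 4.4. Proof of Proposition 4.1

Write $\mu=\mu_{\tau,\kappa}$.

*Approximate periods.* Let $t\in\mathrm{Fr}(\tau)$. Dirichlet's theorem gives $1\le j\le t$ with $\operatorname{dist}(j\phi_t,\mathbb Z)\le1/t$. Put $n_t=jp_t$, so that $n_t+1\le2tP_t$. After the repetition at stage $t$, the event $x_0\ne x_{n_t}$ has probability at most $2/t$. Cutting adds at most $(n_t+1)/L_t\le2/t$, and by (4.4) all later stages add at most another $2/t$.

If there are infinitely many such $t$, then $U^{n_t}g\to g$ for every function $g$ of finitely many coordinates, and the system is rigid. This proves (ii), apart from weak mixing.

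*The coordinate function.* Take $h(x_0)=x_0$, which has mean zero under every symmetric law. By (4.2), $c[\bar\nu_t]$ vanishes for $|n|\ge L_t$. If $t$ is not frozen, averaging over $\phi_t$ removes all terms with $j\ne0$ from (4.1). In that case the support of $c[\bar\nu_t]$ lies within that of $c[\bar\nu_{t-1}]$.

So $c[\mu]$ has finite support when $\mathrm{Fr}(\tau)$ is finite, and it is supported at $0$ when $\mathrm{Fr}(\tau)$ is empty. This proves the claims about $\rho$.

*Recoding.* Let $g$ be an even or odd real function on $\{\pm1\}^w$ with $|g|\le\frac12$. The centered versions of the functions $g(x_0,\dots,x_{w-1})$ and their shifts span a dense subspace of the mean-zero functions. It suffices to show that each has a continuous spectral measure, and an absolutely continuous one when $\mathrm{Fr}(\tau)$ is finite.

Fix a stage $s$, and recode $\nu_s$ by the letters $W_n=(x_n,\dots,x_{n+w-1})$. Continue the recursion (4.3) on this larger alphabet. We obtain laws $\nu'_t$ for $t\ge s$ and a limit $\mu'$, for which (4.4) still holds. Under $\mu'$, the first coordinates of the letters form a sequence $x$ with law $\mu$. By (4.4),
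$$\mu'\big(W_0\ne(x_0,\dots,x_{w-1})\big)\le w/L_s^2 .$$

Put $h=g-\int g(W_0)\,d\mu'$. This function is even or odd, and $|h|\le1$. In $L^2(\mu')$, $h(W_0)$ lies within $\sqrt w/L_s$ of the centered version of $g(x_0,\dots,x_{w-1})$. By (2.1), and since $s$ is arbitrary, it suffices to prove the two spectral claims for $h(W_0)$.

Choose $t_0>s$ so that every nonfrozen $\kappa_i$ with $i\le s$ is released by stage $t_0$. Repetition and cutting preserve one-site marginals. So for $t\ge t_0$, the one-site marginal of $\nu_t'$ equals that of $\mu'$, whatever the values of the nonfrozen parameters. Hence $h$ has mean zero at each of these cuts, and (4.2) applies. Writing $c_t=c[\bar\nu'_t]$, we get
$$c_t(n)=0\quad\text{for }|n|\ge L_t,\ t\ge t_0.\tag{4.5}$$

*Weak mixing.* By (4.4) and (4.5), $|c[\mu'](n)|\le2t/L_t$ for $L_t\le n<tL_t$. The average of $|c[\mu'](n)|^2$ over $0\le n<tL_t$ therefore tends to zero. By Wiener's lemma, the spectral measure of $h(W_0)$ has no atoms.

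*Absolute continuity.* Suppose $\mathrm{Fr}(\tau)$ is finite, and let $t$ exceed $t_0$ and every frozen index. The law $\nu'_{t-1}$ does not depend on $\kappa_t$. Averaging (4.1) and (4.2) gives
$$c_t(n)=a_t(n)\,c_{t-1}(n)+e_t(n),\qquad0\le a_t(n)\le1,$$
where $e_t$ collects the terms with $j\ne0$ and vanishes for $|n|\ge L_t$.

For $|n|<L_t$, (4.5) bounds $|e_t(n)|$ by the probability that $|n-jp_t|<L_{t-1}$ for some $j\ne0$. Such a $j$ satisfies $|j|<2t^2$, and each $j$ allows at most $2L_{t-1}$ values of $p_t$. Therefore
$$|e_t(n)|\le\frac{8t^2L_{t-1}}{P_t},\qquad\|e_t\|_{\ell^2}^2\le\frac{128\,t^6L_{t-1}^2}{P_t}=4^{-t}.$$
The norms $\|c_t\|_{\ell^2}$ are thus bounded, and $c[\mu']\in\ell^2$ by Fatou's lemma. The spectral measure of $h(W_0)$ has a square-integrable density. ∎

## 5. The exact number of limits

Let $C(n)$ denote the autocovariance of the signal. Its *decay rate* is $\limsup_n|C(n)|^{1/n}$.

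**Theorem 5.1.** *For ergodic signals with values in $[-1,1]$, the least number of limits needed for each problem is as follows. The lower bounds already hold for $\pm1$-valued signals.*

| Problem | Ensemble | One trajectory |
|---|:-:|:-:|
| Spectral measure $\sigma$ | 1 | 1 |
| Point part $\sigma_{pp}$; continuous part $\sigma_c$ | 2 | 2 |
| Is the system weakly mixing? | 2 | 2 |
| Is the spectrum pure point? | 3 | 3 |
| Spectral density $\rho$ | 1 | **2** |
| $\sigma_{ac}$; $\sigma_{sc}$; decay rate | 2 | **3** |
| Is the spectrum singular? Is the system rigid? | 2 | **3** |
| Is the system mixing? | 3 | **4** |
| Is the spectrum absolutely continuous? | 3 | **4** |
| Is singular continuous spectrum absent? | 3 | **4** |

### 5.1. Proof of the upper bounds

Let $\mathcal M$ be the compact metrizable space of stationary laws on $[-1,1]^{\mathbb Z}$. Fix real continuous functions $g_1,g_2,\dots$ of finitely many coordinates, bounded by one, whose span is dense in the continuous functions. Each $g_i$ turns the data into a new signal, with spectral measure $\sigma^i$ and autocovariance $C_i$. An ensemble contains a trajectory, so every single-trajectory algorithm also works for ensembles.

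*A general principle.* Suppose that $\Xi$ is a $k$-fold iterated pointwise limit of continuous maps on $\mathcal M$. Repeating $y_0,\dots,y_{N-1}$ periodically defines a law in $\mathcal M$, which converges almost surely to the true law. Substituting it solves $\Xi$ in $k+1$ limits from one trajectory.

For an ensemble, average these periodic laws over $N$ trajectories. The integral of $g_i$ against this average has bias and variance $O(1/N)$, uniformly in the true law. Continuous maps on $\mathcal M$ are uniformly continuous. So for each $(n_1,\dots,n_k)$ we can choose $N$ such that the substitution error exceeds $2^{-n_k}$ with probability at most $2^{-n_k}$. By the Borel–Cantelli lemma, $k$ limits suffice.

*The density, $\sigma_{ac}$ and the decay rate.* The measure $\sigma$ depends continuously on the law, so one limit suffices for it. The Fejér means $K_n*\sigma$ converge almost everywhere to $\rho$ [22, Chapter III]. Hence
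$$\rho=\lim_nK_n*\sigma,\qquad\sigma_{ac}=\lim_M\lim_n\min(K_n*\sigma,M)\,m.$$
The decay rate is $\lim_M\lim_{M'}\max_{M\le n\le M'}|C(n)|^{1/n}$. Without the root, the same formula gives $\limsup|C(n)|$. The general principle applies to all four quantities.

*The point part and $\sigma_{sc}$.* By Lemma 3.2, for each $\varepsilon>0$,
$$\sum_{\theta\in\Theta_N}(|J_N(\theta)|^2-\varepsilon)_+\,\delta_\theta\ \longrightarrow\ \sum_j(|b_j|^2-\varepsilon)_+\,\delta_{\theta_j}.\tag{5.1}$$
Letting $\varepsilon\to0$ gives $\sigma_{pp}$, and hence $\sigma_c$, in two limits from one trajectory. The bounds for $\sigma_{sc}=\sigma_c-\sigma_{ac}$ follow.

*Weak mixing.* Let $\alpha_i(\varepsilon)$ be the total mass of the right side of (5.1) for the signal $g_i$. The number $q_i(\varepsilon)=(\alpha_i(\varepsilon)-(\int g_i)^2)_+$ takes one limit. The indicator of weak mixing is $\lim_M(1-M\sum_{i\le M}q_i(1/M))_+$, so two limits suffice.

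*Singularity and rigidity.* The spectrum is singular if and only if, for every $i$ and $M$, some continuous $0\le h\le1$ satisfies $\int h\,dm<1/M$ and $\int(1-h)\,d\sigma^i<1/M$. The system is rigid if and only if, for every $M$, some $n\ge M$ satisfies $\|U^ng_i-g_i\|<1/M$ for all $i\le M$. Both conditions define $G_\delta$ subsets of $\mathcal M$. Their indicators are therefore double limits of continuous functions, and the general principle applies.

*The remaining decisions.* If numbers $q_i\ge0$ take $k$ limits, then $\lim_M(1-M\sum_{i\le M}q_i)_+$ decides in $k+1$ limits whether they all vanish. We use:

- $q_i=\sigma^i_c(\mathbb T)$ for pure point spectrum;
- $q_i=\limsup|C_i(n)|$ for mixing;
- $q_i=C_i(0)-\sigma^i_{ac}(\mathbb T)$ for absolute continuity;
- $q_i=\sigma^i_{sc}(\mathbb T)$ for absence of singular continuous spectrum. ∎

### 5.2. Proof of the lower bounds

The bound for the density is Theorem 4.2. For the others we use the Borel classes $\boldsymbol\Sigma^0_k$ and $\boldsymbol\Pi^0_k$ on $Z=\{0,1\}^{\mathbb N}$, and two standard facts [23, §§22, 24]. First, $\boldsymbol\Sigma^0_k\ne\boldsymbol\Pi^0_k$. Second, under a $k$-fold iterated limit of continuous real functions, preimages of open sets lie in $\boldsymbol\Sigma^0_{k+1}$.

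A problem $\Xi$ with values in $[0,1]$ *encodes* $A\subset Z$ if there is a continuous family of stationary laws $\lambda_a$ on $\{\pm1\}^{\mathbb Z}$, $a\in Z$, each a mixture of ergodic laws on which $\Xi=1_A(a)$. It encodes $A$ *ergodically* if each $\lambda_a$ is itself ergodic. We may first compose a problem with a continuous real function, such as total mass, since this does not increase the number of limits.

**Lemma 5.2.** *A problem that encodes every $\boldsymbol\Sigma^0_k$ set, or every $\boldsymbol\Pi^0_k$ set, needs at least $k$ limits from one trajectory. If the encodings are ergodic, it also needs at least $k$ limits from an ensemble.*

*Proof.* Suppose that $k-1$ limits suffice, and truncate the outputs to $[0,1]$. For every ergodic law, the expectations of $\Gamma_{n_1,\dots,n_{k-1}}$ have iterated limit $\Xi$. By dominated convergence, their expectations under $\lambda_a$ have iterated limit $1_A(a)$. These expectations are continuous in $a$. So every encoded set lies in $\boldsymbol\Sigma^0_k\cap\boldsymbol\Pi^0_k$, a contradiction. For ensembles, use independent copies of the ergodic law $\lambda_a$. ∎

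**Lemma 5.3.** *(i) For $A\in\boldsymbol\Sigma^0_2$ there is a continuous map $\omega:Z\to Z$ such that $a\in A$ exactly when $\omega(a)$ has finitely many ones.*

*(ii) For $A\in\boldsymbol\Sigma^0_3$ there is a continuous map $a\mapsto\tau_a$ such that $a\in A$ exactly when $\mathrm{Fr}(\tau_a)$ is finite.*

*Proof.* Write $Z\setminus A$ as a decreasing intersection of open sets in case (i), or of $F_\sigma$ sets in case (ii). In $Z$, an open set is a countable disjoint union of clopen sets. Hence an $F_\sigma$ set is a countable disjoint union of closed sets.

List all the resulting pieces as $Q_1,Q_2,\dots$. Then $a\notin A$ exactly when $a$ lies in infinitely many $Q_t$. In (i), put $\omega(a)_t=1_{Q_t}(a)$. In (ii), let $\tau_a(t)$ be the least $n\ge t$ for which the cylinder of length $n$ containing $a$ misses $Q_t$, or $\infty$ if there is none. ∎

*The parts $\sigma_{ac}$ and $\sigma_{sc}$, decay rate, singularity and rigidity.* By Proposition 4.1, each of these problems takes one value when $\mathrm{Fr}(\tau)$ is finite and another when it is infinite. (For the two measures, take total masses.) The family $\mu_{\tau_a}$ therefore encodes any $\boldsymbol\Sigma^0_3$ set, and one trajectory needs three limits.

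For ensembles, take $\omega\in Z$. Put $\tau(t)=t$ if $\omega_t=0$, put $\tau(t)=\infty$ if $\omega_t=1$, and fix each frozen parameter at $(P_t,0)$. The resulting law $\mu^\omega$ is ergodic, and it is continuous in $\omega$ by (4.4). It encodes any $\boldsymbol\Sigma^0_2$ set, so two limits are needed.

*Mixing, absolute continuity and singular continuous spectrum.* We gain one more level by combining countably many signals, a familiar device in this subject (compare [13]). Let $x^{(1)},x^{(2)},\dots$ be independent stationary signals. Let $\zeta$ be an independent stationary selector with $\mathbb P(\zeta_0=i)=2^{-i}$, and put $x_n=x_n^{(\zeta_n)}$. The law of $x$ depends continuously on the laws of the $x^{(i)}$ and is affine in each. Also,
$$\operatorname{Cov}(x_0,x^{(i)}_0)=2^{-i}\operatorname{Var}(x_0^{(i)}).\tag{5.2}$$

Take the $\zeta_n$ independent, and give each $x^{(i)}$ a law from Proposition 4.1. The product system is weakly mixing. If every frozen set is finite, the product has absolutely continuous spectrum, and so does its factor $x$.

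Otherwise some $x^{(i)}$ is rigid, with singular continuous spectrum. Vectors with mutually singular spectral measures are orthogonal, so (5.2) shows that $x_0$ has a singular continuous component. Nor can $x$ be mixing. If it were, then $U^nx_0\to0$ weakly. Along the rigidity times of $x^{(i)}$, the constant $\langle U^nx_0,U^nx_0^{(i)}\rangle=2^{-i}$ would then tend to zero.

Now let $A=\bigcap_iA_i$ with $A_i\in\boldsymbol\Sigma^0_3$, and give $x^{(i)}$ the law $\mu_{\tau_a}$ that encodes $A_i$. The law of $x$ encodes $A$ for each of the three problems. These problems thus encode every $\boldsymbol\Pi^0_4$ set and need four limits. Using the laws $\mu^\omega$ instead, they encode every $\boldsymbol\Pi^0_3$ set ergodically, so ensembles need three limits.

*The point spectrum.* Among stationary laws on $\{\pm1\}^{\mathbb Z}$, the weakly mixing ones form a dense $G_\delta$. Indeed, they include the Markov laws of all orders with positive transition probabilities, and they are characterized by $\inf_nn^{-2}\sum_{k,l<n}|C_i(k-l)|^2=0$ for all $i$. Write this set as a decreasing intersection of dense open sets $O_n$.

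For an odd prime $q$, the laws of periodic orbits whose period is a power of $q$ are also dense. To see this, repeat initial segments of length $q^n$ of typical sequences.

For binary words $u$, choose closed balls $B_u$ centered at such periodic laws, with positive radii at most $2^{-|u|}$, so that:

- $|\int x_0|\le\frac12$ on $B_\emptyset$;
- $B_{u0}\subset B_u$ has the same center as $B_u$;
- $B_{u1}\subset B_u\cap O_{|u|+1}$.

The balls along $\omega\in Z$ shrink to a law $\lambda^{q,\omega}$ that depends continuously on $\omega$. It is periodic, with $\sigma_c=0$, if $\omega$ has finitely many ones. Otherwise it is weakly mixing, with $\sigma_c(\mathbb T)\ge\frac34$. Lemmas 5.2 and 5.3 give two limits for $\sigma_c$, for $\sigma_{pp}=\sigma-\sigma_c$, and for weak mixing.

Finally, combine such laws, with a different odd prime for each $x^{(i)}$. As selector, let $\zeta_n-1$ be the $2$-adic valuation of $z+n$, where $z$ is a Haar-random $2$-adic integer. The product system is ergodic, since its factors are weakly mixing or have eigenvalues of coprime orders. If every $x^{(i)}$ is periodic, then $x$ has pure point spectrum. If not, (5.2) shows that $x_0\notin H_p$. So this problem encodes every $\boldsymbol\Pi^0_3$ set ergodically and needs three limits. ∎

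## 6. Examples

### 6.1. Torus rotations and the Lorenz 63 system

The linear and skew torus rotations of [1] have pure point spectrum. The Lorenz 63 flow is Bernoulli with respect to its physical measure [24], so its Pinsker factor is trivial. Thus $\eta=0$ for every observable of all three systems studied in [1]. The same holds for ergodic hyperbolic SRB measures of $C^2$ diffeomorphisms, which are Bernoulli up to a finite rotation [25].

For continuous $F$ on a compact state space, the perturbation statement in Theorem 3.1 also covers every point whose orbit is asymptotic to that of a typical point. Centered i.i.d. measurement noise of finite variance leaves $\eta$ unchanged and adds its covariance to the density.

Theorem 3.1 also has an operator-level form. Let $F$ be the feature map of a bounded kernel with separable reproducing kernel Hilbert space $\mathcal H$, and let $\iota:\mathcal H\to L^2(\mu)$ be the inclusion. Up to the reflection $\theta\mapsto-\theta$, we have $\Sigma_F=\iota^*E\,\iota$. When $\eta=0$, Algorithm 1 therefore recovers the compressed projection-valued measure of $U$, with the continuous part converging in total variation for the trace norm.

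### 6.2. Horseshoes and flows

Every stationary law on $\{\pm1\}^{\mathbb Z}$ is an invariant measure of the Smale horseshoe. The lower bounds therefore hold for one fixed, known, smooth map. They persist when the full state is observed, provided that outputs depend continuously on the data, since the expected output is then still continuous in the law.

For a flow, suspend the horseshoe under the roof $1$, observe $x_0\sin^2\pi s$ at height $s$, and sample at an irrational interval. The sampled map is ergodic whenever the base law is weakly mixing. Suspension moves the spectral mass at $\theta$ to the frequencies $\theta+2\pi\mathbb Z$, with weights summing to $\int_0^1\sin^4\pi s\,ds=3/8$. Sampling wraps these frequencies around the circle. Both steps preserve spectral type, so $\sigma_{ac}$ and $\sigma_{sc}$ also need three limits for smooth flows.

### 6.3. Physical measures

Define $G(\xi)=3\xi-6$ on $[1,3]$ and $G(\xi)=3\xi+6$ on $[-3,-1]$. The points that stay in these intervals form a Cantor set, on which $G$ is the one-sided shift. Fix a smooth observable equal to $-1$ on $[-3,-1]$ and to $1$ on $[0,3]$.

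Cut a given sequence $x$ of signs into consecutive blocks of lengths $1,4,9,\dots$, and put $e_k=1/(k+1)$. Let $\xi_k$ be the point that visits the right interval $k$ times, then follows the $k$th block, and then lands on $e_{k+1}$.

We have $|\xi_k-3|\le6\cdot3^{-k}$. So $G$ extends to a $C^\infty$ self-map of a compact interval that equals $\xi_k$ near each $e_k$. On $[0,\frac34]$, take the constant $3$ plus bump functions of heights $\xi_k-3$ and widths of order $k^{-2}$.

All initial points near $e_1$ produce the same signal: the sequence $x$, with ones inserted at a fixed set of times of density zero. If $x$ is generic for an ergodic law, these points lie in the basin of the copy of that law on the Cantor set. That copy is therefore a physical measure.

Suppose an algorithm is correct for Lebesgue-almost every point in the basin of every ergodic physical measure. Composing it with the insertion of ones gives an algorithm that is correct for all ergodic binary signals. Hence the single-trajectory lower bounds of Theorem 5.1 hold for $C^\infty$ interval maps with physical measures.

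## 7. Conclusions

One trajectory determines the full spectral decomposition in a single limit whenever the zero-entropy factor of the system has pure point spectrum. In general, the best guaranteed error equals the energy left in that factor, up to a factor of two. Without a restriction on this energy, the density, the absolutely continuous part and mixing require exactly two, three and four limits.

The condition $\eta=0$ is sharp in the worst-case sense of Theorem 4.2. We do not claim that it is necessary for each individual system, and we give no rates of convergence. The four-limit bounds are proved for maps. It remains to determine the corresponding numbers for smooth volume-preserving systems observed through a scalar signal.
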